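# A short proof of the risk bounds and central limit theorem for the Costa–Gadat superquantile recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa and Gadat proved mean-square bounds and a central limit theorem for a recursive superquantile estimator driven by an averaged quantile estimator. We give a short, elementary proof of both. It shows that the error is close in $L^2$ to a weighted sum of independent variables, whose variance obeys a scalar recursion. The proof needs weaker hypotheses and gives the exact leading constant of the risk. It also shows that the constant printed for steps of order $1/n$ omits a factor and can be too small when the quantile is negative. We give a counterexample and prove the corrected bound.

## 1. Results

Let $X,X_1,X_2,\dots$ be i.i.d. with distribution function $F$. Fix $\alpha\in(0,1)$. Let $\theta$ be the $\alpha$-quantile and $\vartheta=E[X\mid X>\theta]$ the superquantile. We assume only that, for some number $f>0$,

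$$EX^2<\infty,\qquad F(\theta+x)=\alpha+fx+O(x^2)\quad(x\to0).\tag{H}$$

Starting from arbitrary numbers $\theta_1,\hat\vartheta_1$, the algorithm of Costa and Gadat [CG] is

$$\theta_{n+1}=\theta_n-a_n(\mathbf 1_{X_{n+1}\le\theta_n}-\alpha),\qquad \bar\theta_n=\frac1n\sum_{k=1}^n\theta_k,$$

$$\hat\vartheta_{n+1}=(1-b_n)\hat\vartheta_n+\frac{b_n}{1-\alpha}X_{n+1}\mathbf 1_{X_{n+1}>\bar\theta_n}.$$

Here $a_n=a_1n^{-a}$ and $b_n=\beta(n+1)^{-b}$, with $a_1,\beta>0$, $\frac12<a<1$ and $\frac12<b\le1$. If $b=1$, we require $\beta>\frac12$. (Our $\beta$ is called $b_1$ in [CG].) Put

$$\sigma^2=\alpha(1-\alpha),\quad v=\frac{\operatorname{Var}(X\mathbf 1_{X>\theta})}{(1-\alpha)^2},\quad \lambda=\frac{\theta}{1-\alpha},\quad \mu=\alpha(\vartheta-\theta).$$

Fix $\varepsilon>0$ such that

$$\varepsilon\le\min\Big\{a-\frac12,\ \frac{1-a}2,\ \frac{2b-1}4\Big\},\qquad\text{and}\quad \varepsilon<\beta-\frac12\ \text{ if } b=1.\tag{1}$$

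The $O(\cdot)$ bounds below hold for all $n\ge1$, with constants independent of $n$. This is also the meaning of "non-asymptotic" in [CG].

**Theorem 1.** *Assume* (H).

*(a) If $b<1$, then*

$$E(\hat\vartheta_n-\vartheta)^2=\frac v2\,b_n+O\big(n^{-1}+n^{-(1+b)/2-\varepsilon}\big),\qquad \frac{\hat\vartheta_n-\vartheta}{\sqrt{b_n}}\Rightarrow N\Big(0,\frac v2\Big).$$

*(b) If $b=1$, then, with $S=\dfrac{\beta^2v-2\beta\lambda\mu}{2\beta-1}$,*

$$E(\hat\vartheta_n-\vartheta)^2=\frac Sn+O(n^{-1-\varepsilon}),\qquad 
\sqrt n\begin{pmatrix}\bar\theta_n-\theta\\ \hat\vartheta_n-\vartheta\end{pmatrix}\Rightarrow N\left(0,\begin{pmatrix}\sigma^2/f^2&\mu/f\\ \mu/f&S\end{pmatrix}\right).$$

### Comparison with the statements of Costa and Gadat

The best previous results for this estimator are Theorems 1.2 and 1.3 of [CG]; we follow the arXiv version. They assume $a<b$, a moment of order greater than $2$, and a bounded density $\varphi$ with $\varphi(\theta)>0$ and $(1+|x|)|\varphi'(x)|$ bounded. These assumptions imply (H), with $f=\varphi(\theta)$.

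Their Theorem 1.3 consists of the two limit laws above. Their Theorem 1.2(i) is the upper bound $\frac v2b_n+O(n^{-(1+b)/2})$, which Theorem 1(a) improves.

Their Theorem 1.2(ii) concerns $b=1$ and $\beta>(1+a)/2$. For $K\ge0$ define

$$A(K)=\frac{\beta^2}{(2\beta-1)^2}\Big(2K+\sqrt{4K^2+(2\beta-1)v}\Big)^2 .$$

The assertion is that, for some $\Gamma$ and all $n\ge1$,

$$E(\hat\vartheta_n-\vartheta)^2\le \frac{A(K)}n+\Gamma n^{-\min(1+a/2,\,2-a)},\tag{2}$$

where $K=K_0:=\sigma/f$. However, the leading part of the term $U_n$ in their proof carries a factor $\lambda f$, which is dropped in their Lemma 3.4. Restoring it replaces $K_0$ by $K_1:=|\lambda|\sigma$.

**Corollary 2.** *Assume* (H), *$b=1$ and $\beta>(1+a)/2$.*

*(a) The corrected bound, (2) with $K=K_1$, always holds.*

*(b) The printed bound, (2) with $K=K_0$, holds if $S<A(K_0)$. This is the case whenever $\theta f>-2(1-\alpha)$, and in particular whenever $\theta\ge0$.*

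*(c) The printed bound is false if $S>A(K_0)$. This occurs for distributions satisfying all the assumptions of* [CG].

In the boundary case $S=A(K_0)$, we obtain the printed leading constant but claim only the remainder of Theorem 1(b).

The remaining headline result of [CG], their Theorem 1.1, concerns $\bar\theta_n$ alone. Its part (ii) is the first bound in (7) below. Its part (i) is not needed for our proof, and is derived in the appendix.

### What is simpler, and what is borrowed

The only previous proof I know is that of [CG]. The papers [BFP], [BCG] and [CFL] treat superquantile recursions driven by the unaveraged $\theta_n$.

| Task | In [CG] | Here |
|---|---|---|
| Moments of $\theta_n$ | Lyapunov functions $\Phi^qe^\Phi$ built from $F$, with induction on $q$ | One Taylor expansion of $\sinh^p$ |
| Risk | Time-dependent changes of basis for $2\times2$ and $3\times3$ matrices, and three recursion lemmas | One scalar linear model and one recursion lemma |
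| Limit law | Tightness in path space, a martingale problem, and ergodicity of a diffusion | Lindeberg's theorem for the same linear model |

Two choices make this work. First, the drift of the quantile recursion is comparable to $\tanh$, so it contracts every even power of $\sinh$ on the whole line. Second, the linear model (9) can be started so that the only cross-covariance we need is known exactly for every $n$.

Exponentially growing Lyapunov functions were used for such problems by Gadat and Panloup [GP]; see [ZHCX] for a piecewise version. The summation by parts in Step 2 is classical in the theory of averaging [PJ, P], and [CG] use it for their $L^p$ bounds. Chen, Keilbar and Wu [CKW] prove a related Bahadur representation for a smoothed quantile recursion. Splitting an iterate into a linear part and a remainder is also standard; see [MP].

The only outside theorems we use are the Azuma–Hoeffding inequality and Lindeberg's central limit theorem.

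## 2. Proof of Theorem 1

Write $E_n$ for conditional expectation given $X_1,\dots,X_n$, write $\|\cdot\|_p$ for the $L^p$ norm, and let $\|\cdot\|=\|\cdot\|_2$. The constant $C$ may change from line to line. We use the following form of Chung's lemma [C].

**Lemma 3.** *Let $r\ge0$, $\gamma_n\to0$ and $\liminf n\gamma_n>r$. If nonnegative numbers $u_n$ satisfy $u_{n+1}\le(1-\gamma_n)u_n+C\gamma_nn^{-r}$ for large $n$, then $u_n=O(n^{-r})$.*

*Proof.* Choose $\delta\in(0,1)$ and $N$ so that, for $n\ge N$, the recursion holds, $0<\gamma_n\le1$, and $(1-\delta)\gamma_n\ge r/n$. Take $L\ge\max(C/\delta,N^ru_N)$. If $n\ge N$ and $u_n\le Ln^{-r}$, then

$$u_{n+1}\le Ln^{-r}\big(1-(1-\delta)\gamma_n\big)\le Ln^{-r}(1-r/n)\le L(n+1)^{-r}.\qquad\square$$

Put $e_n=\theta_n-\theta$, $\bar e_n=\bar\theta_n-\theta$, $h(x)=F(\theta+x)-\alpha$ and $R(x)=h(x)-fx$. Since $h$ is bounded and nondecreasing, (H) gives, for all $x\neq0$,

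$$|h(x)|\le C|x|,\qquad |R(x)|\le Cx^2,\qquad \frac{h(x)}{\tanh x}\ge c>0.\tag{3}$$

With $Y_{n+1}=\mathbf 1_{X_{n+1}\le\theta_n}-\alpha$, we have

$$e_{n+1}=e_n-a_nY_{n+1},\qquad |Y_{n+1}|\le1,\qquad E_nY_{n+1}=h(e_n).$$

Finally, let

$$\xi_n=\alpha-\mathbf 1_{X_n\le\theta},\qquad \eta_n=\frac{X_n\mathbf 1_{X_n>\theta}}{1-\alpha}-\vartheta,\qquad \bar\xi_n=\frac1n\sum_{k=1}^n\xi_k .$$

The pairs $(\xi_n,\eta_n)$ are i.i.d. and centred, with $E\xi_n^2=\sigma^2$, $E\xi_n\eta_n=\alpha\vartheta$ and $E\eta_n^2=v$.

### Step 1. Moments of the quantile iterate

We show that for every even $p\ge2$, and hence for every finite $p$,

$$\|e_n\|_p=O(\sqrt{a_n}).\tag{4}$$

Let $W=\sinh^p$. Then $W'=pW/\tanh$ away from $0$, so (3) gives $hW'\ge cW$ everywhere. Also

$$W''=p^2\sinh^p+p(p-1)\sinh^{p-2}.$$

Write $s=|\sinh e_n|$. The addition formula gives $|\sinh(e_n+t)|\le C(s+a_n)$ for $|t|\le a_n$. By Taylor's formula,

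$$E_nW(e_{n+1})\le(1-ca_n)s^p+Ca_n^2\big(s^p+s^{p-2}+a_n^{p-2}\big).$$

Young's inequality gives $Ca_ns^{p-2}\le\frac c4s^p+C'a_n^{p/2}$. For large $n$ we also have $Ca_n\le c/4$ and $a_n^p\le a_n^{1+p/2}$. Therefore

$$EW(e_{n+1})\le\big(1-\tfrac c2a_n\big)EW(e_n)+Ca_n^{1+p/2}.$$

These expectations are finite because each $e_n$ is bounded. Since $na_n\to\infty$, Lemma 3 gives $Ee_n^p\le EW(e_n)=O(a_n^{p/2})$.

### Step 2. Averaging

Let $m_{k+1}=h(e_k)-Y_{k+1}=F(\theta_k)-\mathbf 1_{X_{k+1}\le\theta_k}$. These are martingale differences bounded by $1$. Summing the identity $fe_k=m_{k+1}+Y_{k+1}-R(e_k)$ gives

$$nf\bar e_n=M_{n+1}+B_n-P_n,\qquad M_{n+1}=\sum_{k=1}^nm_{k+1},\quad P_n=\sum_{k=1}^nR(e_k),\tag{5}$$

where, with $\omega_k=(k^a-(k-1)^a)/a_1=O(k^{a-1})$,

$$B_n=\sum_{k=1}^n\frac{e_k-e_{k+1}}{a_k}=\sum_{k=1}^n\omega_ke_k-\frac{e_{n+1}}{a_n}.\tag{6}$$

By (3), (4) and the triangle inequality, $\|B_n\|_p=O(n^{a/2})$ and $\|P_n\|_p=O(n^{1-a})$. Both are $O(n^{1/2-\varepsilon})$ by (1). The Azuma–Hoeffding inequality $\Pr(|M_{n+1}|>t)\le2e^{-t^2/(2n)}$ gives $\|M_{n+1}\|_p=O(\sqrt n)$.

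The martingale difference $m_{k+1}-\xi_{k+1}$ equals $\mathbf 1_{X_{k+1}\le\theta}-\mathbf 1_{X_{k+1}\le\theta_k}$ minus its conditional mean. Its second moment is therefore at most $E|h(e_k)|=O(k^{-a/2})$. By orthogonality,

$$\|M_{n+1}-n\bar\xi_n\|\le Cn^{1/2-a/4}+\|\xi_{n+1}-\xi_1\|=O(n^{1/2-a/4}).$$

Averaging the first two bounds in (1) gives $\varepsilon\le a/4$. We conclude that

$$\|\bar e_n\|_p=O(n^{-1/2})\ \text{ for all }p<\infty,\qquad \|f\bar e_n-\bar\xi_n\|=O(n^{-1/2-\varepsilon}).\tag{7}$$

### Step 3. The linear model

The error $z_n=\hat\vartheta_n-\vartheta$ satisfies

$$z_{n+1}=(1-b_n)z_n+b_n(\eta_{n+1}+\Delta_{n+1}),\qquad \Delta_{n+1}=\frac{X_{n+1}}{1-\alpha}\big(\mathbf 1_{X_{n+1}>\bar\theta_n}-\mathbf 1_{X_{n+1}>\theta}\big).$$

For fixed $x$, the variable $D=\mathbf 1_{X>\theta+x}-\mathbf 1_{X>\theta}$ has $ED=-h(x)$ and $E|D|=|h(x)|$. It vanishes unless $|X-\theta|\le|x|$. Hence

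$$|E[XD]+\theta h(x)|\le|xh(x)|,\qquad E(XD)^2\le(|\theta|+|x|)^2|h(x)|.$$

Taking $x=\bar e_n$ and using (3), we get

$$|E_n\Delta_{n+1}+\lambda f\bar e_n|\le C\bar e_n^2,\qquad E_n\Delta_{n+1}^2\le C(\theta^2|\bar e_n|+\bar e_n^2).\tag{8}$$

In view of (7) and (8), we compare $z_n$ with the solution of

$$y_{n+1}=(1-b_n)y_n+b_n(\eta_{n+1}-\lambda\bar\xi_n),\qquad y_1=\mu\xi_1/\sigma^2.\tag{9}$$

The difference $d_n=z_n-y_n$ satisfies $d_{n+1}=(1-b_n)d_n+b_n\rho_n+b_n\nu_{n+1}$, where

$$\rho_n=E_n\Delta_{n+1}+\lambda\bar\xi_n,\qquad \nu_{n+1}=\Delta_{n+1}-E_n\Delta_{n+1}.$$

By (8), then (7) with $p=4$, and finally (1),

$$\|\rho_n\|^2+b_n\|\nu_{n+1}\|^2\le C\theta^2\big(n^{-1-2\varepsilon}+b_nn^{-1/2}\big)+C\big(n^{-2}+b_nn^{-1}\big)=O(n^{-1-2\varepsilon}).\tag{10}$$

Also by (1), we can fix $\tau\in(0,1)$ with $(2-\tau)\liminf nb_n>1+2\varepsilon$. Use $E_n\nu_{n+1}=0$ and $2\|d_n\|\|\rho_n\|\le\frac\tau2\|d_n\|^2+\frac2\tau\|\rho_n\|^2$. For large $n$, this gives

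$$\|d_{n+1}\|^2\le\big(1-(2-\tau)b_n\big)\|d_n\|^2+Cb_n\big(\|\rho_n\|^2+b_n\|\nu_{n+1}\|^2\big).$$

Lemma 3 now yields

$$\|z_n-y_n\|=O(n^{-1/2-\varepsilon}).\tag{11}$$

### Step 4. The risk

Let $c_n=E[y_n(\xi_1+\dots+\xi_n)]$. By (9) and independence,

$$c_{n+1}=(1-b_n)c_n+b_n(\alpha\vartheta-\lambda\sigma^2)=(1-b_n)c_n+b_n\mu.$$

We chose $y_1$ so that $c_1=\mu$. Hence $c_n=\mu$ for all $n$, that is, $E[y_n\bar\xi_n]=\mu/n$. Squaring (9), we find that $w_n=Ey_n^2$ satisfies exactly

$$w_{n+1}=(1-b_n)^2w_n+b_n^2\Big(v+\frac{\lambda^2\sigma^2}n\Big)-\frac{2b_n(1-b_n)\lambda\mu}{n}.\tag{12}$$

We substitute an approximate solution $s_n$ and apply Lemma 3 to $|w_n-s_n|$, with $\gamma_n=2b_n-b_n^2$.

* If $b<1$, take $s_n=vb_n/2$. It satisfies (12) up to $O(b_n/n+b_n^3)=O(b_n/n)$. Hence $w_n=vb_n/2+O(n^{-1})$.
* If $b=1$, take $s_n=S/n$. It satisfies (12) up to $O(n^{-3})$, because the terms of order $n^{-2}$ agree: $-S=-2\beta S+\beta^2v-2\beta\lambda\mu$. Since $1+2\varepsilon<\min(2,2\beta)$, we get $w_n=S/n+O(n^{-1-2\varepsilon})$.

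In both cases $\|y_n\|=O(n^{-b/2})$. By (11),

$$|Ez_n^2-w_n|\le2\|y_n\|\|d_n\|+\|d_n\|^2=O(n^{-(1+b)/2-\varepsilon}).$$

This proves both risk estimates.

### Step 5. The limit laws

By (7) and (11), we may replace $(\bar e_n,z_n)$ by $(\bar\xi_n/f,\,y_n)$. Step 4 shows that this pair has the required variances and covariance in the limit.

The variable $y_n$ is a linear combination of $\xi_1,\eta_1,\dots,\xi_n,\eta_n$ with deterministic coefficients. Let $\ell_n$ be the largest absolute value of a coefficient. For large $n$, (9) gives $\ell_n\ge b_{n-1}\ge b_n$, and so

$$\ell_{n+1}\le\max\big\{(1-b_n)\ell_n+|\lambda|b_n/n,\ b_n\big\}\le(1-b_n)\ell_n+Cb_n^2.$$

Lemma 3 gives $\ell_n=O(n^{-1/2-\varepsilon})=o(\sqrt{b_n})$.

In case (a), let $T_n=y_n/\sqrt{b_n}$. In case (b), let $T_n$ be any fixed linear combination of $\sqrt n\,\bar\xi_n$ and $\sqrt n\,y_n$. Then $\operatorname{Var}T_n$ converges, and

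$$T_n=\sum_{k=1}^nu_{nk}\cdot Z_k,\qquad Z_k=(\xi_k,\eta_k),\qquad u_n^*:=\max_k|u_{nk}|\to0.$$

The covariance matrix of $Z_1$ is invertible, since $\xi_1$ is constant on $\{X_1>\theta\}$ and, by (H), $\eta_1$ is not. Thus $\sum_k|u_{nk}|^2$ is bounded. For $\delta>0$, the Lindeberg sum is therefore at most

$$C\,E\big[|Z_1|^2\mathbf 1_{u_n^*|Z_1|>\delta}\big]\to0.$$

Lindeberg's theorem and the Cramér–Wold device complete the proof. $\square$

*Remark.* The initial values may be random and independent of the sample, provided $\hat\vartheta_1\in L^2$ and $Ee^{t|\theta_1|}<\infty$ for some $t>0$. Include them in the conditioning, and use $W(x)=\sinh^p(tx/p)$ in Step 1.

## 3. Proof of Corollary 2

Theorem 1 gives $nEz_n^2\to S$. So (2) fails if $S>A(K)$. If $S<A(K)$, then (2) holds for large $n$ with $\Gamma=0$, and hence for all $n$ with a suitable $\Gamma$.

The function $A$ is strictly increasing, and $\sqrt{A(K)}$ is the positive root of

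$$(2\beta-1)x^2=\beta^2v+4\beta Kx.$$

The covariance matrix in Theorem 1(b) is positive semidefinite, so $|\mu|\le\sigma\sqrt S$. Therefore $(2\beta-1)S\le\beta^2v+2\beta K_1\sqrt S$, which gives

$$S\le A(K_1/2).\tag{13}$$

**(a)** If $\theta\ne0$, then (13) gives $S<A(K_1)$. If $\theta=0$, then $S=A(0)=A(K_1)$, and the middle expression in (10) is $O(n^{-2})$. Since $1+a<\min(2,2\beta)$, the derivation of (11) and Step 4 then apply with $a/2$ in place of $\varepsilon$. They give $Ez_n^2=S/n+O(n^{-1-a/2})$, which implies (2).

**(b)** If $\theta\ge0$, then $\lambda\mu\ge0$, so $S\le A(0)<A(K_0)$. If $|\theta|f<2(1-\alpha)$, then $K_1/2<K_0$, and (13) applies.

**(c)** Take $\alpha=\frac12$ and $X=G-1$, where $G$ has the mixture law $\frac12N(0,1)+\frac12N(0,s^2)$ with $0<s\le1$. All the distributional assumptions of [CG] hold. We have $\theta=-1$, $\lambda=-2$ and $\mu=\frac12E|G|$. Hence

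$$S-A(0)=\frac{2\beta}{2\beta-1}E|G|>\frac1{\sqrt{2\pi}}.$$

As $s\to0$, we have $f\to\infty$ and $v\le4EX^2\le8$, so $A(K_0)-A(0)\to0$. Thus $S>A(K_0)$ for small $s$. $\square$

For example, $\beta=1$ and $s=0.01$ give $S\approx1.84$ and $A(K_0)\approx1.14$. By Fatou's lemma, the printed bound then also contradicts the central limit theorem of [CG] itself.

## Appendix. The second-order term for the averaged quantile

Nothing above depends on this appendix. Let $r=\min(2-a,\frac12+a)$. Theorem 1.1(i) of [CG], which refines a result of [GP], states that

$$E\bar e_n^2\le\frac{\sigma^2}{f^2n}+\kappa'\frac{\sigma^2}{f^3}n^{-r}+\Gamma n^{-r-1}.$$

Its explicit constant satisfies $\kappa'\ge\frac{4(a+1)}{a_1(r+1)}>\frac1{2a_1}$. The bound therefore follows from the next expansion, with $\Gamma$ absorbing finitely many $n$. The extra hypothesis holds under the assumptions of [CG], with $q=\varphi'(\theta)/2$.

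**Proposition 4.** *Assume* (H) *and $R(x)=qx^2+o(x^2)$ as $x\to0$. Then*

$$E\bar e_n^2=\frac{\sigma^2}{f^2n}+\frac{\sigma^2}{2a_1f^3}\,n^{a-2}+o(n^{-r}).$$

*Proof.* Both $E_kY_{k+1}^2$ and $E_km_{k+1}^2$ equal $\sigma^2+O(|e_k|)$. By (3) and (4),

$$E_ke_{k+1}^2=(1-2fa_k)e_k^2+\sigma^2a_k^2+\zeta_k,\qquad\|\zeta_k\|=O(a_k^{5/2}).$$

Put $g_k=E[M_ke_k]$ and $t_k=E[M_ke_k^2]$, with $M_1=0$. We have $e_{k+1}=(1-fa_k)e_k-a_kR(e_k)+a_km_{k+1}$, $EM_k=0$ and $\|M_k\|\le\sqrt k$. Hence

$$\begin{aligned}
Ee_{k+1}^2&=(1-2fa_k)Ee_k^2+\sigma^2a_k^2+O(a_k^{5/2}),\\
g_{k+1}&=(1-fa_k)g_k+\sigma^2a_k+O(\sqrt k\,a_k^2+a_k^{3/2}),\\
t_{k+1}&=(1-2fa_k)t_k+O(\sqrt k\,a_k^{5/2}+a_k^{3/2}).
\end{aligned}$$

The last line uses $E[m_{k+1}e_{k+1}^2]=E[m_{k+1}(e_{k+1}^2-e_k^2)]=O(a_k^{3/2})$. Apply Lemma 3 to $|Ee_k^2-\sigma^2a_k/(2f)|$, to $|g_k-\sigma^2/f|$ and to $|t_k|$. Since $a_k-a_{k+1}=O(a_k/k)$ and $\frac12<a<1$, this gives

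$$Ee_k^2\sim\frac{\sigma^2a_k}{2f},\qquad g_k\to\frac{\sigma^2}f,\qquad t_k=O(\sqrt{a_k})=o(\sqrt k\,a_k).$$

Now square (5) and consider each term.

* We have $EM_{n+1}^2=n\sigma^2+O(n^{1-a/2})$, $EP_n^2=O(n^{2-2a})$ and $E[B_nP_n]=O(n^{1-a/2})$. All three $O$-terms are $o(n^{3/2-a})$.
* For every $\delta>0$, we have $|R(x)-qx^2|\le\delta x^2+C_\delta|x|^3$ on the whole line. So $\|R(e_k)-qe_k^2\|=o(a_k)$ by (4). With the bound on $t_k$, this gives $E[M_{n+1}P_n]=\sum_{k\le n}E[M_kR(e_k)]=o(n^{3/2-a})$.
* By (6), $E[M_{n+1}B_n]=\sum_{k\le n}\omega_kg_k-g_{n+1}/a_n$. This is $o(n^a)$, because $g_k$ converges and $\sum_{k\le n}\omega_k=1/a_n$.
* A second summation by parts gives $\sum_{k\le n}\omega_ke_k=n\omega_n\bar e_n+\sum_{k<n}k(\omega_k-\omega_{k+1})\bar e_k$. By (7) and $\omega_k-\omega_{k+1}=O(k^{a-2})$, its norm is $O(n^{a-1/2})=o(n^{a/2})$. Hence $EB_n^2\sim Ee_{n+1}^2/a_n^2\sim\sigma^2n^a/(2fa_1)$.

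Adding these terms and dividing by $n^2f^2$ proves the claim. $\square$
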